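# Exact boundary-limited current in a topological Wannier-Stark ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong dc field splits a three-dimensional band structure into a ladder of two-dimensional Wannier-Stark bands. Kim, Andreanov and Flach found numerically that a phonon bath drives a current along the field when chiral boundary modes bridge the gaps. We solve their master equation for a general class of lattice models, in the limit of a large sample and a small Debye frequency. The steady state obeys a Riccati equation in energy, whose coefficient is the squared local density of states of the boundary. At low temperature the current has a closed form, proportional to the perimeter and independent of filling and temperature. At every temperature it is at least a constant times the square of the smallest winding number. The constant is uniform over boundary terminations of given thickness and strength, and the exponent two is optimal.

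## I. Introduction

A particle that moves along a dc field must dispose of the potential energy it loses. In a clean lattice it cannot do so, and its eigenstates form a localized Wannier-Stark (WS) ladder [1,2], as observed in superlattices and optical lattices [3]. A steady current requires a bath. If the bath quanta are smaller than the gaps of the ladder, the bulk remains insulating.

A three-dimensional WS Hamiltonian is equivalent to a periodically driven two-dimensional one [4]. Its gaps therefore carry winding numbers, and chiral boundary modes can be present in all of them [5,6]. Kim, Andreanov and Flach [7] showed that particles can descend the ladder through these modes. They solved a Pauli master equation numerically for one two-band model, with cross sections up to $22\times22$, and argued from wave-function overlaps that the transport survives for any bath cutoff. They gave neither a formula for the current nor a bound relating it to topology.

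Related work on driven systems has treated phonon-induced steady states through rate equations and numerics [8], including the edge modes of Floquet Chern insulators [9]. The decay of anomalous edge modes under noise has also been studied [10]. To our knowledge, the steady flux through a ladder whose gaps are all topological has not been obtained.

In this work we determine that flux and the occupation of the modes (Theorems 1 and 2), and we prove that the winding numbers bound the flux from below (Theorem 3). The limiting equation is a fermionic analogue of the Kompaneets equation [11]. Equations of the same form, their Cole-Hopf linearization and their maximal-current phase are known for exclusion processes [12–15]. What is new is the derivation for the ladder, with many scattering channels and Pauli blocking, together with the topological bound on the coefficient.

## II. Topological Wannier-Stark ladder

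The spectrum repeats with period $F$, the potential drop per layer. The energy axis can thus be rolled into a circle on which bulk bands alternate with gaps. A particle that goes once around the circle advances by one layer and gives energy $F$ to the bath.

For a gap $(E_-,E_+)$ of width $\Delta$, let $W$ be the number of boundary branches on one edge, counted with the sign of their velocity. By the bulk-boundary correspondence [5,6], $W$ equals the winding number of the equivalent driven bulk system in that gap. In particular, it does not depend on how the boundary is terminated.

The number of bulk modes grows with the area, and the number of boundary modes with the perimeter. The bands therefore act as reservoirs and the gaps as narrow channels in series. A transition needs an occupied initial mode and an empty final mode, so a channel carries its largest flux at half occupation. The following sections make this picture precise.

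## III. Model Hamiltonian and Pauli master equation

We set $\hbar=k_B=1$ and use lattice units. The Hamiltonian is

$$H=H_0-F\hat z ,\qquad F>0, \tag{1}$$

on a cubic lattice with finitely many orbitals per site. The sample is infinite along $z$, periodic along $x$ and open along $y$. Each layer has boundary length $L=2L_x$.

The operator $H_0$ is bounded, has finite hopping range, and is invariant under unit shifts in $z$. It is translation invariant in the bulk. Within $y_0$ rows of an edge it is arbitrary, except that it is periodic along $x$ with some period of any size. We take the two edges to be related by a half-turn about $z$. The Hamiltonian of Ref. [7] has these properties.

As in Ref. [7], the occupations of the eigenmodes obey $\dot f_n=\sum_mP_{nm}$. For $\omega=\epsilon_m-\epsilon_n>0$, the net flux from $m$ to $n$ is

$$P_{nm}=-P_{mn}=\rho(\omega)B_{nm}\big[f_m(1-f_n)+n_B(\omega)(f_m-f_n)\big]. \tag{2}$$

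Here $B_{nm}=\sum_{\mathbf r}|\psi_n(\mathbf r)|^2|\psi_m(\mathbf r)|^2$, and $n_B$ is the Bose function at temperature $T>0$. The bath spectrum is $\rho(\omega)=\lambda\,r(\omega/\omega_D)$. The fixed shape $r(s)$ is continuous on $[0,1]$, positive inside, $O(s)$ at the origin, and zero for $s>1$. The bath will enter the results only through $T$ and

$$M=\int_0^{\omega_D}\omega\rho(\omega)\,d\omega . \tag{3}$$

We consider steady states that share the ladder and half-turn symmetries, with filling fraction $0<\nu<1$.

A *cut* is a set $S$ of modes that contains all modes of sufficiently high energy and none of sufficiently low energy. Its flux is $\mathcal C_S[f]=\sum_{m\in S,\,n\notin S}P_{nm}$. In a steady state, moving one mode across a cut does not change the flux, so all cuts carry the same flux $I$. The choice $S=\{\langle\hat z\rangle<z_0\}$ shows that $I$ is the particle current along the field.

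With $\mu_n=\epsilon_n+T\ln[f_n/(1-f_n)]$, we have

$$FI=\sum_{\rm pairs}P_{nm}(\mu_m-\mu_n), \tag{4}$$

where the pairs belong to one period. Indeed, averaging over energy cuts gives $FI=\sum P_{nm}\omega$, and the periodic part of $\mu_n$ drops out by stationarity. Every term in Eq. (4) is nonnegative.

We make two assumptions about the spectrum.

1. Near each closed gap, the boundary modes form finitely many analytic branches. These continue for some distance into the energy range of the neighboring bands.
2. The bands are not flat, and modes of nearly equal energy overlap. This applies to two bulk modes, to two boundary modes on the same edge, and to a boundary mode and the band in whose energy range it lies.

An energy is *regular* if no branch has zero velocity there. Only finitely many energies in a gap are not regular.

We first take the usual large-sample limit $L_x,L_y\to\infty$, with $\omega_D$ smaller than half of every gap. Sums over boundary modes then become integrals. Only boundary modes contribute to a cut at midgap, so $I=O(L)$. The bulk terms in Eq. (4) scale with the area and must therefore vanish per unit area. Hence each band has a Fermi distribution with its own chemical potential. Theorems 1 and 2 concern the equations obtained in this limit.

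Let $N_{\mathbf r}(E)$ be the local density of states of the boundary modes. In the gaps we define

$$\gamma(E)=\frac1L\sum_{\mathbf r}N_{\mathbf r}(E)^2,\qquad \gamma_*=\inf_{\rm gaps}\gamma(E). \tag{5}$$

In the bands we set $1/\gamma=0$.

## IV. Nonequilibrium steady states

**Theorem 1.** *Let $W\ne0$ in every gap, and fix $T>0$ and $0<\nu<1$. As $\omega_D\to0$, the ratio $I/(LM)$ converges to a number $j$. The occupations of the bulk modes and of all branches in the gaps converge to a single continuous function $f(E)$, in mean square on compact regular intervals. The pair $(f,j)$ is the unique solution of*

$$Tf'+f(1-f)=\frac{j}{\gamma(E)},\qquad f(E+F)=f(E), \tag{6}$$

*for which the average of $f$ over the bulk density of states equals $\nu$.*

The proof is in Appendix B. It allows any number of branches, including counterpropagating ones and branches with turning points.

The substitution $f=\frac12-T\Psi'/\Psi$ turns Eq. (6) into a linear Hill equation,

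$$-T^2\Psi''+\tfrac14\Psi=\frac{j}{\gamma}\,\Psi . \tag{7}$$

The steady state corresponds to a positive Bloch solution, whose real multiplier is fixed by $\nu$.

Two bounds follow from Eq. (6). For every value $s\in(0,1)$ taken by $f$, and every real periodic $\phi$,

$$s(1-s)\,\gamma_*\;\le\; j\;\le\;\frac{\int_0^F(T^2\phi'^2+\phi^2/4)\,dE}{\int_0^F\phi^2/\gamma\,dE}. \tag{8}$$

If the left inequality failed, $f$ would be strictly decreasing wherever it equals $s$, which is impossible for a periodic function. For the right inequality, put $u=f-\frac12$, multiply Eq. (6) by $\phi^2$ and integrate by parts. This gives

$$j\int\frac{\phi^2}{\gamma}=\int\Big[\frac{\phi^2}{4}+T^2\phi'^2-(\phi u+T\phi')^2\Big].$$

At high temperature, Eq. (6) forces $f\to\nu$. Integrating it over one period gives $j\to\nu(1-\nu)F/\int_0^F\gamma^{-1}dE$, so the gaps add like resistors in series.

At low temperature $f$ must take the value $\frac12$. Otherwise all bands would be nearly empty or all nearly full. Hence $j\ge\gamma_*/4$. A trial function $\phi$ concentrated where $\gamma$ is smallest shows that $j\to\gamma_*/4$ as $T\to0$.

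This argument requires $\omega_D\ll T$. The value of the current does not.

**Theorem 2.** *Let $W\neq0$ in every gap, and let all energies in the closed gaps be regular. Let $T$ and $\omega_D$ tend to zero in any ratio. Then, for every $0<\nu<1$,*

$$\frac{I}{LM}\longrightarrow\frac{\gamma_*}{4}. \tag{9}$$

*If $\gamma_*$ is attained in only one gap per period, the bands fill in order of increasing energy, starting with the band just above that gap.*

The proof is in Appendix C.

Equation (6) also gives the distribution inside this bottleneck gap. Suppose that $\gamma$ is smooth there, with a single lowest minimum at $E_*$. As $T\to0$, $f$ can rise through $\frac12$ only near $E_*$. Its return through $\frac12$ is a Fermi step, which lies outside the bottleneck gap because $0<\nu<1$. Away from thin layers, $f$ follows the roots of $f(1-f)=j/\gamma$, so

$$f(E)\to\frac12+\frac{\operatorname{sgn}(E-E_*)}{2}\sqrt{1-\frac{\gamma_*}{\gamma(E)}} . \tag{10}$$

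This occupation is inverted and independent of temperature. Both features were seen numerically in Ref. [7].

## V. Topological protection of the current

The coefficient $\gamma$ depends on the termination. One might expect that a suitable boundary could make it arbitrarily small, since boundary modes can spread far into the bulk near a band edge. This cannot happen.

**Theorem 3.** *At every regular energy in a gap,*

$$\gamma(E)\ge c\,W^2 . \tag{11}$$

*The constant $c>0$ depends only on $F$, $\Delta$, $y_0$, the hopping range and a bound on $\|H_0\|$. It does not depend on $E$, on the number of orbitals, or on the form and period of the termination.*

The proof is in Appendix D. It shows that a mode which spreads into the bulk is necessarily slow, and its larger density of states compensates for the spreading.

Since $\nu$ is an average of the continuous function $f$, it is a value of $f$. Equations (8) and (11) then give, at every $T>0$,

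$$\lim_{\omega_D\to0}\frac{I}{LM}\;\ge\; c\,\nu(1-\nu)\,\min_{\rm gaps}W^2 , \tag{12}$$

with $c$ the smallest of the constants for the individual gaps. At low temperature, $\nu(1-\nu)$ can be replaced by $\frac14$.

The exponent is optimal. Placing $n$ copies of a ladder on the same sites multiplies $W$ by $n$ and multiplies $\gamma$ and $j$ by $n^2$, while $c$ is unchanged.

The hypothesis $W\ne0$ cannot be dropped. A trivial gap may contain an interval wider than $\omega_D$ with no modes. A cut placed there gives $I=0$ exactly.

## VI. Experimental observables

### A. Current and dissipated power

Consider a clean edge with one branch per gap. Let $v(E)$ be its velocity and $p(y,z)$ its normalized transverse density, and define its cross section by $1/\mathcal A=\sum_{y,z}p^2$. Then $\gamma=1/(4\pi^2v^2\mathcal A)$. For an Ohmic bath, $\rho=\eta\omega$, Eq. (9) becomes

$$I\simeq\frac{\eta\,L\,\omega_D^3}{48\pi^2\,\max_E\,(v^2\mathcal A)} . \tag{13}$$

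The power dissipated per layer is $FI$. The perimeter law and the plateau in filling and temperature can both be tested without resolving individual modes.

### B. Circulating current and angular momentum

All branches in a gap share the same occupation. The in-gap modes therefore carry a current around the boundary of each layer equal to

$$J=\sum_{\rm gaps}\frac{W}{2\pi}\int_{E_-}^{E_+}f\,dE=\sum_{\rm gaps}\frac{W}{2\pi}\Big[\frac\Delta2-T\ln\frac{\Psi(E_+)}{\Psi(E_-)}\Big]. \tag{14}$$

A boundary current $J$ around an area $A$ has angular momentum $2AJ$, which is the boundary observable proposed in Ref. [7]. If $\gamma$ is symmetric about the center of the bottleneck gap, Eq. (10) shows that this gap contributes $W\Delta/4\pi$. This is half the value for completely filled modes.

## VII. Discussion

The transport found in Ref. [7] obeys an exact law in large samples with soft phonons. At low temperature, the minimum of $\gamma$ fixes the current. A unique minimum also fixes the order in which the bands fill, so that at most one band per period is partly occupied. The winding numbers prevent this minimum from vanishing.

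The results are asymptotic, and we have not compared them with the small samples of Ref. [7] or checked assumptions 1 and 2 at its parameter values. The constant in Eq. (12) is uniform over terminations, but the rate of convergence in $\omega_D$ need not be. Random bulk disorder, corners and contacts are not treated. Finally, our bath has a sharp cutoff. The exponential cutoff used in Ref. [7] adds a direct interband current of order $Ae^{-\Delta/\omega_D}$, which must be small compared with $LM$ for the boundary current to dominate.

## Appendix A: Scattering integrals

By symmetry it suffices to treat one edge. On a regular interval, let $N_{a,\mathbf r}(E)$ be the local density of states of branch $a$, and define

$$K_{ab}(E,E')=\frac1{L_x}\sum_{\mathbf r}N_{a,\mathbf r}(E)N_{b,\mathbf r}(E'),\qquad \gamma(E)=\sum_{ab}K_{ab}(E,E). \tag{A1}$$

This kernel is smooth and satisfies $K_{ab}(E,E')=K_{ba}(E',E)$. We write $\partial_2$ for the derivative in its second argument. Replacing $N_{b,\mathbf r}$ by the bulk local density of states defines the boundary-bulk kernel $\kappa_a(E,E')$. For boundary modes, assumption 2 means that $K_{ab}$ and $\kappa_a$ are locally bounded below near $E=E'$, the latter for energies inside the band.

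Put $u_a=f_a-\frac12$. By Eq. (2), the flux density from $(a,E)$ to $(b,E')$, for $\omega=E-E'$ of either sign, is

$$\rho(|\omega|)K_{ab}\Big\{\operatorname{sgn}\omega\,\big[\tfrac14-u_a(E)u_b(E')\big]+\tfrac12\coth\tfrac{|\omega|}{2T}\,\big[u_a(E)-u_b(E')\big]\Big\}. \tag{A2}$$

For smooth $X$, Taylor's formula and $T\le\frac\omega2\coth\frac\omega{2T}\le T+\frac\omega2$ give

$$\int\rho(|\omega|)\operatorname{sgn}\omega\;X(E-\omega)\,d\omega=-2M\,[X'(E)+O(\omega_D)], \tag{A3}$$

$$\int\rho(|\omega|)\,\tfrac12\coth\tfrac{|\omega|}{2T}\;X(E-\omega)\,d\omega=R\,X(E)+M\,[TX''(E)+O(\omega_D)]. \tag{A4}$$

Here $R=\int_0^{\omega_D}\rho\coth(\omega/2T)\,d\omega\ge M/\omega_D$. The errors are uniform for bounded $T$.

## Appendix B: Proof of Theorem 1

**Step 1: the current is $O(LM)$.** Let $\phi'$ be smooth and supported in a regular interval inside a gap. Average the flux through the cut $\{\epsilon>E\}$ with weight $\phi'(E)$. In the part of Eq. (A2) that is linear in $u$, collect the coefficient of $u_a(E)$ and apply Eq. (A4) to $X(E')=K_{ab}(E,E')[\phi(E)-\phi(E')]$. The result is

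$$\begin{aligned}\frac IL\int\phi'={}&\sum_{ab}\iint_{E>E'}\rho K_{ab}\,[\phi(E)-\phi(E')]\big[\tfrac14-u_a(E)u_b(E')\big]\\&-MT\sum_{ab}\int u_a\,(2\phi'\partial_2K_{ab}+\phi''K_{ab})+O(M\omega_D).\end{aligned} \tag{B1}$$

No smoothness of $u_a$ has been used. Since $|u_a|\le\frac12$, it follows that $I=O(LM)$.

**Step 2: an entropy estimate.** Write $P_{nm}=\alpha-\beta$, where $\alpha$ and $\beta$ are the emission and absorption fluxes. Then $\mu_m-\mu_n=T\ln(\alpha/\beta)$ and $\alpha+\beta\le\rho B_{nm}(1+n_B)$. Let $Y$ be the square bracket in Eq. (2). The inequality $(\alpha-\beta)\ln(\alpha/\beta)\ge2(\alpha-\beta)^2/(\alpha+\beta)$ gives

$$P_{nm}(\mu_m-\mu_n)\ge\frac{2T\rho B_{nm}Y^2}{1+n_B}.$$

For small $\omega_D$ we have $n_B\ge1$. Also $n_B^2(f_m-f_n)^2\le2Y^2+2$ and $1/(1+n_B)\le\omega/T$. Therefore

$$\rho B_{nm}n_B(f_m-f_n)^2\le\frac2TP_{nm}(\mu_m-\mu_n)+\frac4T\,\omega\rho B_{nm}.$$

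Multiply by $B'_{nm}/B_{nm}$, for any $0\le B'_{nm}\le B_{nm}$, and sum using Eq. (4). This gives

$$\sum\rho\,n_BB'_{nm}(f_m-f_n)^2\le\frac2T\Big[FI+2\sum\omega\rho B'_{nm}\Big]. \tag{B2}$$

Choose $B'$ so that the corresponding kernel is a positive constant on the branches and energy interval of interest, and zero elsewhere. With Step 1, we obtain

$$\iint_{E>E'}\rho\,n_B\,[f_a(E)-f_b(E')]^2\le CM. \tag{B3}$$

This holds wherever the kernel is bounded below. In particular, $f_b$ may be replaced by the Fermi function of a band.

**Step 3: compactness.** The argument is a simple case of that in Ref. [16]. Since $W\ne0$, each energy in the closed gap is crossed monotonically by some branch $a$. This includes nonregular energies, because an extremum of a branch contributes zero to the signed count. The velocity is bounded, so $K_{aa}$ is bounded below near that energy.

For $\omega\in[\omega_D/4,3\omega_D/4]$ we have $\rho n_B\ge c'M/\omega_D^3$ with $c'>0$. By Eq. (B3), the mean of $\|f_a(\cdot+\omega)-f_a\|_2^2$ over this range is $O(\omega_D^2)$. Write a shift $0\le s\le\omega_D/4$ as $(\omega+s)-\omega$ and average over $\omega\in[\omega_D/4,\omega_D/2]$. Adding up such small shifts gives, on compact subintervals,

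$$\|f_a(\cdot+s)-f_a\|_2\le C(|s|+\omega_D).$$

By the Kolmogorov-Riesz criterion, a subsequence converges in $L^2$. The limit has a square-integrable derivative and is therefore continuous.

Finitely many such intervals cover the closed gaps. Pass to a common subsequence along which $I/(LM)$ and the Fermi functions of the bands also converge. Infinite limiting chemical potentials are allowed.

Since $\int\rho n_B\,d\omega/M\to\infty$, Eq. (B3) forces all branches on a regular interval to have the same limit. It also forces a branch inside a band to converge to the limiting Fermi function of that band. By assumption 1, the branch that crosses a band edge extends to both sides of it. The local limits thus join into one continuous periodic function $f$.

**Step 4: the limiting equation.** Divide Eq. (B1) by $M$ and use the $L^2$ convergence. Since $\gamma'=2\sum_{ab}\partial_2K_{ab}$,

$$j\int\phi'=\int\gamma\phi'\,(\tfrac14-u^2)-T\int u\,(\gamma\phi')'.$$

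This is Eq. (6) on every regular interval. It extends across the finitely many other energies because $f$ is continuous and $1/\gamma$ is bounded. In the bands, the Fermi function satisfies Eq. (6) with zero right side. The filling constraint passes to the limit.

**Step 5: uniqueness.** The difference $w=f_1-f_2$ of two periodic solutions obeys

$$Tw'+(1-f_1-f_2)\,w=(j_1-j_2)/\gamma .$$

If $w(E_0)=0$, an integrating factor shows that $w(E_0+F)$ is a positive multiple of $j_1-j_2$. Periodicity then gives $j_1=j_2$ and $w\equiv0$. If $w$ never vanishes, the two fillings differ. All subsequences therefore have the same limit. ∎

## Appendix C: Proof of Theorem 2

For either ordering of the energies, $P_{nm}$ increases with $f_m$ and decreases with $f_n$. Let $g$ be any trial occupation with values in $[0,1]$. Then

$$f\ge g\text{ on }S\ \text{ and }\ f\le g\text{ off }S\quad\Longrightarrow\quad I\ge\mathcal C_S[g], \tag{C1}$$

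and the same holds with all inequalities reversed. This is the comparison principle familiar from monotone difference schemes [17].

On the boundary branches, take $g_a=g+(M/R)\theta_a$ with fixed smooth functions $g$ and $\theta_a$. Put $q=g(1-g)$. Let $D_a(E)$ be the net outflow density from $(a,E)$ to the other boundary modes. Equations (A2)–(A4), with $T\to0$ and $M/R\le\omega_D$, give

$$\frac{D_a}{M}=s_a+\sum_bK_{ab}(\theta_a-\theta_b)+o(1),\qquad s_a=-\sum_b\big(2q\,\partial_2K_{ab}+K_{ab}\,q'\big). \tag{C2}$$

Note that $\sum_as_a=-(\gamma q)'$. In this appendix, $\gamma$ is continued slightly into the bands by Eq. (A1).

**Upper bound.** Choose an interval of length $\delta$ around an energy $E_1$ inside a gap. Let $g$ increase smoothly from 0 to 1 across it, with $g=0$ on all lower modes, $g=1$ on all higher modes, and $\theta_a=0$. Let $S$ contain the higher modes and those modes in the interval with $f\le g$.

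The reversed form of Eq. (C1) gives $I\le\mathcal C_S[g]$. This flux is the integral of $D_a$ over $S$, so it is at most the integral of the positive part of $D_a$. The function $q$ rises to $\frac14$ and falls back to zero once. Hence

$$\limsup\frac I{LM}\le\frac{\gamma(E_1)}4+O(\delta).$$

Letting $\delta\to0$ and minimizing over $E_1$ gives $\limsup I/(LM)\le\gamma_*/4$.

**Choice of a gap.** Pass to a subsequence along which the filling of each band converges. Some gap then has a nonempty band above it and a nonfull band below it. Otherwise, one nonempty band would force the next lower band to be full, and so on around the circle, contradicting $\nu<1$.

For this gap, let $f^\pm$ be the Fermi functions of the upper and lower bands. Since $T\to0$, there is a $\delta>0$ such that $f^+\to1$ uniformly below $E_++3\delta$, and $f^-\to0$ uniformly above $E_--3\delta$.

**Lower bound.** Fix $j_0$ with $0<j_0<\frac14\min\gamma$, where the minimum is over this gap. Reduce $\delta$ so that all energies within $3\delta$ of the gap are regular and satisfy $j_0<\gamma/4$. On $J_0=[E_--\delta,E_++\delta]$, set

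$$g=\tfrac12+\sqrt{\tfrac14-j_0/\gamma}.$$

Then $\gamma q=j_0$, so $\sum_as_a=0$. Because all $K_{ab}$ are positive, the linear system $\sum_bK_{ab}(\theta_a-\theta_b)=-s_a$ has a smooth solution. Cut off $\theta_a$ smoothly just outside $J_0$, where $g$ is still strictly between 0 and 1.

Continue $g$ smoothly to 0 above $E_++2\delta$, keeping it away from 1 on that side. Likewise, continue it to 1 below $E_--2\delta$, keeping it away from 0. On bulk modes set $g=f$. By Eq. (C2), $D_a=o(M)$ on $J_0$ and $D_a=O(M)$ on the two adjoining windows of width $\delta$.

Let $S$ contain:

- the bulk modes above the gap;
- the boundary modes above $E_++2\delta$;
- the boundary modes in $[E_--2\delta,E_++2\delta]$ with $f>g_a$.

Then Eq. (C1) applies. Compare $S$ with the cut $S_0$ at midgap. By Eq. (A2), $\mathcal C_{S_0}[g]=LM[j_0+o(1)]$. The corrector contributes only $O(LM\omega_D)$ here, since $\int\omega\rho\coth(\omega/2T)\,d\omega\le\omega_DR$. For transitions among boundary modes, passing from $S_0$ to $S$ adds $D_a$ on $S\setminus S_0$ and subtracts $D_a$ on $S_0\setminus S$.

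The cut $S$ also contains the flux from the upper band into the boundary modes outside $S$. This flux is affine in $g_a$ and vanishes in equilibrium. Its density is therefore $\Gamma_a(E)[f^+(E)-g_a(E)]$ with $\Gamma_a\ge0$, and it is nonnegative for our trial function.

In the upper window, $f^+-g_a$ is bounded away from zero. There we also have

$$\Gamma_a(E)\ge\int_0^{\omega_D}\kappa_a(E,E+\omega)\,\rho(\omega)\,f^+(E+\omega)\,d\omega\ge c'M/\omega_D .$$

This inflow outweighs $|D_a|$ on every mode of $S_0\setminus S$ in the window. In the same way, the outflow to the lower band outweighs $|D_a|$ on every mode of $S\setminus S_0$ in the lower window. On $J_0$ the total change is at worst $-o(LM)$.

Hence $\liminf I/(LM)\ge j_0$. Letting $j_0$ increase to $\frac14\min\gamma\ge\gamma_*/4$ proves Eq. (9).

**Order of filling.** The lower bound holds for every gap with a nonempty band above and a nonfull band below. By the upper bound, every such gap attains $\gamma_*$. At any other gap, the band above can be nonempty only if the band below is full. This is the stated order. ∎

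## Appendix D: Proof of Theorem 3

Place the edge at $y=1$. Let $\psi$ be a boundary Bloch mode at energy $E$ in the gap, normalized over one period $\ell_x$ of the termination. Write $p(\mathbf r)=|\psi(\mathbf r)|^2$. Its velocity is $v=\langle\hat v\rangle_\psi$, with $\hat v=i[H,\hat x]$. All constants below depend only on the quantities listed in the theorem. We first show that

$$|v|\le C\sum_{\mathbf r}\frac{p(\mathbf r)}{y}. \tag{D1}$$

Choose $\ell_0$ equal to four times the sum of $y_0$ and the hopping range, and put $\ell_s=2^s\ell_0$. Take a partition of unity $\sum_{s\ge0}\chi_s(y)^2=1$ with $|\chi_s'|\le C/\ell_s$. Let $\chi_0$ be supported in $y\le2\ell_0$, and the other $\chi_s$ in $\ell_s/2\le y\le2\ell_s$.

Let $p_s$ be the weight of $\psi$ in $\ell_s/4\le y\le4\ell_s$, and $p_0$ its weight in $y\le4\ell_0$. Put $\phi_s=\chi_s\psi$ and $v_s=\langle\phi_s|\hat v|\phi_s\rangle$. The identity $\hat v=\sum_s\chi_s\hat v\chi_s+\frac12\sum_s[\chi_s,[\chi_s,\hat v]]$ and the finite hopping range give

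$$|v|\le\sum_s\big(|v_s|+Cp_s/\ell_s^2\big),\qquad |v_s|\le C\|\phi_s\|^2 .$$

For $s\ge1$, the state $\phi_s$ lies in the clean region. We use the bulk gap in squared form, in the spirit of Ref. [18]. Let $E_0$ be the center of the gap, $e=E-E_0$, and $H(k)=e^{-ik\hat x}He^{ik\hat x}$. For every real $k$,

$$\|(H(k)-E_0)\phi_s\|^2\ge\tfrac14\Delta^2\|\phi_s\|^2 .$$

Now $(H(k)-E_0)\phi_s=e\phi_s+\xi$, with $\xi=[H,\chi_s]\psi+(H(k)-H)\phi_s$. Take $|k|=1/\ell_s$. Then $\|\xi\|^2\le Cp_s/\ell_s^2$. Moreover,

$$\operatorname{Re}\langle\phi_s|\xi\rangle=kv_s+O(p_s/\ell_s^2),$$

because the first term of $\xi$ contributes only $\frac12\langle[\chi_s,[H,\chi_s]]\rangle_\psi$. Choosing the sign of $k$ so that $ekv_s\le0$, we obtain

$$\big(\tfrac14\Delta^2-e^2\big)\|\phi_s\|^2+\frac{2|e||v_s|}{\ell_s}\le\frac{Cp_s}{\ell_s^2}.$$

Both terms on the left are nonnegative. If $|e|\ge\Delta/4$, the second gives $|v_s|\le Cp_s/\ell_s$. Otherwise the first gives $\|\phi_s\|^2\le Cp_s/\ell_s^2$, and the same bound follows. Each row lies in at most five of the slabs, and $1/\ell_s\le4/y$ there. Summing over $s$ proves Eq. (D1).

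Next we confine the sum in the field direction. With $\zeta=z+E/F$, the eigenvalue equation reads $F\zeta\psi=H_0\psi$. The operator $y^{-1/2}H_0\,y^{1/2}$ is bounded, so

$$\sum_{\mathbf r}\frac{\zeta^2p}{y}=\frac{\|y^{-1/2}H_0\psi\|^2}{F^2}\le C_1\sum_{\mathbf r}\frac py .$$

At least half of the sum in Eq. (D1) therefore comes from $|\zeta|\le\ell_z=\sqrt{2C_1}$.

Branch $a$ has local density of states $N_{a,\mathbf r}=\ell_x\,p_a(\mathbf r)/(2\pi|v_a|)$, and at least $|W|$ branches are present at energy $E$. Summing over one period along $x$, and using Eq. (D1) and the Cauchy-Schwarz inequality, we find

$$\frac{|W|}{4\pi C}\le\frac1{\ell_x}\sum_{\mathbf r:\,|\zeta|\le\ell_z}\frac{N_{\mathbf r}(E)}{y}\le\sqrt{\gamma(E)}\;\sqrt{(2\ell_z+1)\,\frac{\pi^2}{6}} .$$

This is Eq. (11). ∎
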